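\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Obar}{\overline{\Omega}}
\newcommand{\Gar}{G^{\mathrm{ar}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Gal}{Gal}
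\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Iterated Galois groups of rational functions]{Finite index theorems for iterated Galois groups of rational functions over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field, let $f\in K(x)$ have degree $d\ge 2$, and let $\beta\in\P^1(K)$. The Galois group $G_\infty(\beta)$ of the iterated preimages of $\beta$ acts on the $d$-ary rooted tree $T_\infty$. For cubic polynomials, Bridy and Tucker determined when it has finite index in $\Aut(T_\infty)$, assuming the $abc$ conjecture and Vojta's conjecture for blowups of $\P^1\times\P^1$. Assuming only the second conjecture, we give necessary and sufficient conditions for finite index for every rational function of every degree. We also treat maps whose generic iterated Galois group is smaller than $\Aut(T_\infty)$. If $f$ is not postcritically finite and has no non-exceptional periodic critical point, and $\beta$ is not postcritical, then $G_\infty(\beta)$ has finite index in the generic group exactly when $(f,\beta)$ is eventually stable and the diagonal is the only periodic curve through $(\beta,\beta)$. An example shows that the hypothesis on periodic critical points cannot be dropped.
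\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $K$ be a number field, let $f\in K(x)$ have degree $d\ge2$, and let $\beta\in\P^1(K)$. Write $f^n$ for the $n$th iterate of $f$, put $K_n(\beta)=K(f^{-n}(\beta))$, and let $G_\infty(\beta)$ be the Galois group of $\bigcup_nK_n(\beta)$ over $K$. The iterated preimages of $\beta$, counted with multiplicity, form a $d$-ary rooted tree $T_\infty$, and $G_\infty(\beta)$ is a closed subgroup of $\Aut(T_\infty)$. By analogy with Serre's theorem on elliptic curves \cite{Serre}, one wants to know when its index is finite.

Bridy and Tucker \cite[Theorem 1.1]{BT} answered this question for cubic polynomials. Over number fields they assume the $abc$ conjecture and Vojta's conjecture for blowups of $\P^1\times\P^1$. We answer it over number fields for all rational functions, assuming only the latter conjecture, which is stated below as Conjecture~\ref{vojta}.

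We need some terminology. A point is \emph{wandering} if its forward orbit is infinite, and \emph{exceptional} if its backward orbit is finite. The \emph{postcritical set} $P$ consists of the points $f^n(c)$ with $c$ critical and $n\ge1$, and $f$ is \emph{PCF} if $P$ is finite. For $\beta\notin P$, the pair $(f,\beta)$ is \emph{eventually stable} if the number of Galois orbits on $f^{-n}(\beta)$ is bounded in $n$. An irreducible curve in $\P^1\times\P^1$ over $\Kbar$ is \emph{periodic} if some iterate of $\Phi=(f,f)$ maps it to itself. We call $\beta$ \emph{asymmetric} if the diagonal is the only periodic curve through $(\beta,\beta)$. Every wandering point is asymmetric (Lemma~\ref{asym}), and no periodic point is.

We call a critical point $c$ \emph{odd} if it is wandering and the number of critical points $c'$ with $f^n(c')=f^n(c)$ for some $n$ is odd. Here critical points are counted with multiplicity, and $c$ itself is included. Finally, let $R$ be the ramification divisor of $f$, and for $n\ge1$ let $D_n$ be the divisor $(f^n)_*R$ with its coefficients reduced modulo $2$.

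\begin{thm}\label{main}
Let $K$ be a number field, let $f\in K(x)$ have degree $d\ge2$, and let $\beta\in\P^1(K)$. Assume Vojta's conjecture for blowups of $\P^1\times\P^1$. The following are equivalent:
\begin{enumerate}
\item All of the following hold:
\begin{enumerate}
\item[(a)] $\beta$ is not postcritical and $(f,\beta)$ is eventually stable;
\item[(b)] the Galois group of $f(x)-t$ over $\Kbar(t)$ is $S_d$;
\item[(c)] $f$ has an odd critical point;
\item[(d)] $\beta$ is asymmetric;
\item[(e)] if $d$ is odd, then no nonzero $B$ in the $\F_2$-span of $D_1,D_2,\dots$ satisfies $B=f^*f_*B$.
\end{enumerate}
\item The group $G_\infty(\beta)$ has finite index in $\Aut(T_\infty)$.
\end{enumerate}
If $f$ is a polynomial, then \textup{(d)} and \textup{(e)} may be omitted.
\end{thm}

For a cubic polynomial, (b) says that there are two distinct finite critical points. Given this, (c) says that $f$ is not PCF and that no iterate of $f$ identifies these two points. So the number field case of \cite[Theorem 1.1]{BT} is a special case of Theorem~\ref{main}.

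If (b), (c) or (e) fails, then the index is infinite for every $\beta$, and $\Aut(T_\infty)$ is the wrong group to compare with. Let $\Gar$ and $G$ be the Galois groups of the iterated preimages of a transcendental $t$ over $K(t)$ and over $\Kbar(t)$, respectively. For $\beta\notin P$, specialization embeds $G_\infty(\beta)$ in $\Gar$, and one can ask when this index is finite (see \cite{BDGHTq}). We deduce Theorem~\ref{main} from the following result, which makes no assumption on the size of $G$.

\begin{thm}\label{relative}
Let $K$ be a number field, let $f\in K(x)$ of degree $d\ge2$ be non-PCF, and let $\beta\in\P^1(K)\setminus P$. Assume Vojta's conjecture for blowups of $\P^1\times\P^1$. The following are equivalent:
\begin{enumerate}
\item The pair $(f,\beta)$ is eventually stable and $\beta$ is asymmetric.
\item The group $G_\infty(\beta)$ contains every inertia subgroup of $G$, apart from those above finitely many points of $\P^1(\Kbar)$.
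\end{enumerate}
If every periodic critical point of $f$ is exceptional, they are also equivalent to:
\begin{enumerate}
\item[(3)] The group $G_\infty(\beta)$ has finite index in $\Gar$.
\end{enumerate}
If $f$ is a polynomial, then asymmetry may be omitted from \textup{(1)}.
\end{thm}

For a non-PCF polynomial, the hypothesis before (3) says that no finite critical point is periodic. It cannot be removed, as we show with $f=x^4+2x^2$ and $\beta=1$. Even without it, (2) implies that $G_\infty(\beta)$ contains a closed normal subgroup of $G$ with virtually nilpotent quotient. The cubic case of the next corollary was predicted in the introduction of \cite{BT}.

\begin{cor}\label{cubic}
Let $f\in K[x]$ be a non-PCF polynomial that is either cubic or of the form $x^d+c$, and let $\beta\in K\setminus P$. Under the same conjecture, $G_\infty(\beta)$ has finite index in $\Gar$ if and only if $(f,\beta)$ is eventually stable.
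\end{cor}

In both theorems the necessity of (1) is unconditional, and the sufficiency is conditional. Levin \cite{Levin} reports that proofs of Vojta's conjecture in general have recently been announced. We do not rely on them, but any such proof makes our results unconditional. We have not been able to replace eventual stability by the condition that $\beta$ is not periodic; see Remark~\ref{open}. Function fields are not treated here.

As in \cite{GNT,BT}, we obtain Galois automorphisms from primes at which $\beta$ meets a critical orbit transversally and for the first time. The inertia group at such a prime is known only up to conjugacy in $G$. In degree $3$ this does no harm, because a transitive subgroup of $S_3$ with a transposition is $S_3$. No such argument is available in general, and we replace it by two others. First, we use points of small height to show that the primes in question are shared among \emph{all} the conjugates of the inertia group in any fixed finite quotient of $G$ (Proposition~\ref{shared}). Second, we show that every finitely ramified quotient of $G$ is virtually nilpotent (Proposition~\ref{nilpotent}). This allows one finite quotient to control all large levels of the tree.

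Section~\ref{background} fixes notation and recalls earlier work. Section~\ref{generic} is an unconditional study of $G$, and Section~\ref{obstructions} proves that eventual stability and asymmetry are necessary. Section~\ref{heights} contains every use of Vojta's conjecture. Section~\ref{ramification} turns the resulting primes into inertia groups, and Section~\ref{proofs} completes the proofs. Section~\ref{periodic} deals with periodic critical points.

\section{Background}\label{background}

Let $t$ be transcendental over $K$. From now on we identify $T_\infty$ with the tree of iterated preimages of $t$, and we write $T_n$ for its first $n$ levels. Let $\Omega$ and $\Obar$ be the fields generated by the vertices over $K$ and over $\Kbar$. Thus
\[
G=\Gal(\Obar/\Kbar(t))\ \trianglelefteq\ \Gar=\Gal(\Omega/K(t))\ \le\ \Aut(T_\infty).
\]
Only primes at most $d$ divide the orders of these profinite groups, and $G$ is transitive on each level. Let $\St(n)$ be the subgroup of $G$ that fixes level $n$ pointwise. A \emph{point} of an algebraic extension of $\Kbar(t)$ is a $\Kbar$-valued place that is the identity on $\Kbar$. A point $w$ of $\Obar$ has an inertia group $I_w\le G$, which is trivial unless $w(t)\in P$.

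For a vertex $\xi$, let $G_\xi$ be its stabilizer in $G$, let $\Obar_\xi$ be the field generated over $\Kbar$ by the subtree rooted at $\xi$, and let $G^\xi=\Gal(\Obar_\xi/\Kbar(\xi))$. The restriction map $G_\xi\to G^\xi$, written $g\mapsto g|_\xi$, is surjective. Fix a $\Kbar$-isomorphism $\iota_\xi\colon\Obar\to\Obar_\xi$ with $\iota_\xi(t)=\xi$. It identifies $G$ with $G^\xi$, canonically up to inner automorphisms. So each normal subgroup $N$ of $G$ has a well-defined copy $N^\xi$ in $G^\xi$.

Suppose that $\beta\notin P$, and fix a point $b$ of $\Obar$ with $b(t)=\beta$. Then $b$ identifies $T_\infty$ with the preimage tree of $\beta$. It also identifies $G_\infty(\beta)$ with the decomposition group of $b$ in $\Gar$, which we denote by $H$. This group surjects onto the Galois group of the constant field of $\Omega$. Hence
\begin{equation}\label{index}
\Gar=GH\qquad\text{and}\qquad[\Gar:H]=[G:G\cap H].
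\end{equation}

Our hypothesis is the following case of \cite[Conjecture 3.4.3]{Vojta}, in which the boundary divisor is zero. As in \cite{BT}, it is applied over finite extensions of $K$.

\begin{conjecture}[Vojta]\label{vojta}
Let $L$ be a number field and let $V$ be the blowup of $\P^1\times\P^1$ at finitely many distinct $L$-rational points. Let $K_V$ be a canonical divisor, let $A$ be an ample divisor, and let $\epsilon>0$. Then $h_{K_V}\le\epsilon h_A+O(1)$ on the points of $V(L)$ outside a proper Zariski-closed subset.
\end{conjecture}

The study of $G_\infty(\beta)$ began with Odoni \cite{Odoni}, and Jones \cite{Jones} surveys the subject. Conditional finite index theorems over number fields are proved in \cite{GNT} for quadratic polynomials and in \cite{BT,JKL} for cubics. The polynomials $x^q+c$, with $q$ a prime power, are treated over function fields in \cite{BDGHT}. Pink \cite{Pink} determined $G$ for non-PCF maps of degree $2$, and large generic groups in higher degree are studied in \cite{KNR,Large}. Frattini subgroups are used to study specializations of PCF maps in \cite{BGJT}, and we borrow that idea in Section~\ref{proofs}. Periodic curves appear as an obstruction in the work of Peng and Tucker \cite{PT} on isomorphisms between preimage trees.

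\section{The Generic Galois Group}\label{generic}

Until Proposition~\ref{full} we assume that $f$ is not PCF. Two infinite forward orbits are either disjoint or differ by a finite set. So there are wandering points $p_1,\dots,p_r\in P$, with $r\ge1$, whose orbits $\{f^m(p_j):m\ge0\}$ are disjoint and have finite complement $P_0$ in $P$. Moving each $p_j$ forward along its orbit, we arrange that for all $m\ge0$,
\begin{equation}\label{tail}
\begin{gathered}
f^{m+1}(p_j)\text{ is not a critical value of }f,\\
\text{and its only preimage in $P$ is }f^m(p_j).
\end{gathered}
\end{equation}
Put $P_n=P_0\cup\{f^m(p_j):1\le j\le r,\ 0\le m<n\}$. By \eqref{tail}, the critical values of $f^n$ lie in $P_n$.

Let $N_n$ be the closed subgroup of $G$ generated by the $I_w$ with $w(t)\notin P_n$. It is normal in $G$ and contained in $\St(n)$, so the groups $N_n$ decrease to the identity. Replacing each $p_j$ by $f^n(p_j)$ turns $N_n$ into $N_0$. It will therefore be enough to prove Propositions~\ref{nilpotent} and~\ref{finite} for $N_0$.

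\begin{lem}\label{product}
Let $w$ be a point of $\Obar$ with $w(t)=f^m(p_j)$, where $m\ge n$. Exactly one vertex $\xi$ of level $n$ has $w(\xi)\in P$, and it satisfies $w(\xi)=f^{m-n}(p_j)$. The group $I_w$ acts trivially outside the subtree at $\xi$, and it restricts onto the inertia group of $w$ in $G^\xi$. Consequently, for all $k\ge0$,
\[
N_{n+k}=\prod_{\xi\text{ of level }n}N_k^\xi,
\]
where each factor acts only on its own subtree.
\end{lem}

\begin{proof}
The first claim follows from \eqref{tail}. Since $I_w\subseteq\St(n)$, its restriction to $\Obar_\eta$ is the inertia group of $w$ in $G^\eta$ for every vertex $\eta$ of level $n$. This is trivial when $w(\eta)\notin P$. Thus each generating subgroup of $N_{n+k}$ is a generating subgroup of one $N_k^\xi$. All generating subgroups of $N_k^\xi$ arise in this way, because points of $\Obar_\xi$ extend to $\Obar$.
\end{proof}

Let $M$ be the fixed field of $N_0$. It is the largest subextension of $\Obar/\Kbar(t)$ unramified outside $P_0$. Fix a path $t=\xi_0,\xi_1,\xi_2,\dots$ in the tree and put $E_n=M\cap\Obar_{\xi_n}$. These fields decrease with $n$. Since $f$ maps $P\setminus P_0$ into itself, we have
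\begin{equation}\label{back}
P\cap f^{-n}(P_0)\subseteq P_0.
\end{equation}

\begin{lem}\label{meet}
For all large $n$, the field $E_n$ is a fixed finite extension $E$ of $\Kbar(t)$.
\end{lem}

\begin{proof}
It suffices to show that one $E_n$ is finite over $\Kbar(t)$. As $P$ is infinite, we can choose $n$ so that $f^n$ has at least $|P_0|$ critical values outside $P_0$. Let $F=M\cap\Kbar(\xi_n)$, a field of genus $0$, and let $e=[\Kbar(\xi_n):F]$. The group $G_{\xi_n}$ preserves $E_n$, and its fixed field there is $F$. So $E_n/F$ is Galois. Let $E'/F$ be a finite Galois subextension, with ramification index $\nu_q$ at the point $q$ of $F$. Then $\nu_q=1$ unless $q$ lies over $P_0$. Put $\sigma=\sum_q(1-1/\nu_q)$.

We estimate the total ramification of $\Kbar(\xi_n)/F$, which equals $2e-2$. A point of $\Kbar(\xi_n)$ at which $\xi_n\notin P$ is unramified in $\Obar_{\xi_n}$, and $\Obar_{\xi_n}$ contains $E'$. If such a point lies over $q$, then its ramification index over $q$ is therefore divisible by $\nu_q$. By \eqref{back}, this applies to all but at most $|P_0|$ of the points with $t\in P_0$. So the points with $t\in P_0$ contribute at least $e\sigma-|P_0|$. The other points contribute at least $|P_0|$, by the choice of $n$ and because $F/\Kbar(t)$ is unramified outside $P_0$. Hence $e\sigma\le2e-2$. The Riemann--Hurwitz formula for $E'/F$ now gives
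\[
-2\le[E':F](\sigma-2)\le-2[E':F]/e .
\]
Thus $[E':F]\le e$ for every $E'$, and $[E_n:F]\le e$.
\end{proof}

\begin{prop}\label{nilpotent}
For each $k$, the number of orbits of $N_k$ on a level of $T_\infty$ is bounded independently of the level. The group $G/N_k$ is topologically finitely generated and has an open nilpotent subgroup.
\end{prop}

\begin{proof}
Take $k=0$. The number of orbits on level $n$ is
\[
[G:N_0G_{\xi_n}]=[M\cap\Kbar(\xi_n):\Kbar(t)],
\]
which is bounded by Lemma~\ref{meet}. The group $G/N_0$ is finitely generated because it is a quotient of the fundamental group of $\P^1_{\Kbar}\setminus P_0$.

Fix a large $n$. For $\xi$ of level $n$, let $Z_\xi$ be the kernel of the restriction map $\St(n)\to G^\xi$. It is open in $\Gal(\Obar/\Obar_\xi)$. By Lemma~\ref{meet} and transitivity, each $Z_\xi N_0$ is open in $G$, and so is $U=\bigcap_\xi Z_\xi N_0$. The groups $Z_\xi$ are normal in $\St(n)$ and have trivial intersection. Hence an iterated commutator with one entry from each $Z_\xi$ is trivial. Modulo $N_0$, every iterated commutator of $d^n$ elements of $U$ has this form. So $U/N_0$ is nilpotent.
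\end{proof}

\begin{prop}\label{finite}
Suppose that every periodic critical point of $f$ is exceptional, or that $G=\Aut(T_\infty)$. Then each $N_k$ has finite index in $G$.
\end{prop}

\begin{proof}
Take $k=0$. If $G=\Aut(T_\infty)$, then every $\St(n)$ is topologically generated by elements of finite order. For large $n$ its image in $G/N_0$ is also finitely generated and nilpotent. This image has finite abelianization, so it is finite.

Now suppose that every periodic critical point is exceptional. For a vertex $\xi$, let $\Gamma^\xi\le G^\xi$ be the restriction of $N_0\cap G_\xi$.

\emph{Step 1: if $\xi$ has large level, then $\Gamma^\xi$ is open in $G^\xi$ and is topologically generated by elements of finite order.} By transitivity we may take $\xi$ on our path. For large $n$ put $F_n=E(\xi_n)$ and $Z=\Gal(\Obar/\Obar_{\xi_n})$. Then
\[
Z(N_0\cap G_{\xi_n})=ZN_0\cap G_{\xi_n}=\Gal(\Obar/F_n),
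\]
so $\Gamma^{\xi_n}=\Gal(\Obar_{\xi_n}/F_n)$. The extension $F_n/\Kbar(\xi_n)$ has degree at most $[E:\Kbar(t)]$, and by \eqref{back} it is unramified outside $P_0$. Let $\cE$ be the exceptional set of $f$, so that $f^{-1}(\cE)=\cE\subseteq P_0$. Let $g_n$ be the genus of $F_n$, and let $s_n$ be the number of its points over $\cE$. Both are bounded. For large $m$ and $n\ge m$,
\[
2g_n-2+s_n=[F_n:F_m](2g_m-2+s_m)+\rho_{n,m},
\]
where $\rho_{n,m}$ is the total ramification of $F_n/F_m$ away from $\cE$. Each critical value of $f^{n-m}$ outside $P_0$ contributes to $\rho_{n,m}$, so $\rho_{n,m}\to\infty$ with $n$. It follows that $2g_m-2+s_m<0$.

The curve of $F_m$ with the points over $\cE$ removed is therefore $\P^1$ or $\mathbb A^1$, and is simply connected. Hence $\Gamma^{\xi_m}$ is generated by its inertia groups over non-exceptional points. These groups are finite. Indeed, an orbit that reaches a non-exceptional point has passed through each critical point at most once. So the local degrees of the iterates of $f$ over such a point all divide one fixed integer.

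\emph{Step 2.} Suppose that $G/N_0$ is infinite. Let $c\ge1$ be the least nilpotency class of an open subgroup, and let $U/N_0$ be an open normal subgroup of class $c$. Let $C/N_0$ be the $(c-1)$st term of its upper central series. The group $U/C$ is finitely generated and abelian, and it is infinite by the minimality of $c$. So for some prime $\ell$, the space $\mathcal V$ of continuous homomorphisms $U/C\to\Q_\ell$ contains an element $\chi\ne0$. Fix a level $n$ for which Step 1 holds, and put
\[
W=\{g\in U\cap\St(n):g|_\xi\in U^\xi\text{ for all $\xi$ of level $n$}\}.
\]
This is an open normal subgroup of $G$.

We claim that $\chi$ vanishes on the kernel of $W\to\prod_\xi U^\xi/C^\xi$. Let $g$ be in this kernel. For $g_2,\dots,g_c\in W$, the commutator $[g,g_2,\dots,g_c]$ lies in $\prod_\xi N_0^\xi=N_n\subseteq N_0$. In $U/N_0$, commutators of length $c$ are multiplicative in each entry. With $m=[U:W]$ we get, for all $u_2,\dots,u_c\in U$,
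\[
[g^{m^{c-1}},u_2,\dots,u_c]\equiv[g,u_2^m,\dots,u_c^m]\equiv1\pmod{N_0}.
\]
So $g^{m^{c-1}}\in C$, and $\chi(g)=0$.

By the claim, there is a tuple $(\chi_\xi)\in\bigoplus_\xi\mathcal V^\xi$ with $\chi(g)=\sum_\xi\chi_\xi(g|_\xi)$ for $g\in W$, where $\mathcal V^\xi$ is the copy of $\mathcal V$ at $\xi$. Such tuples form an affine space. The finite group $G/W$ acts on $\bigoplus_\xi\mathcal V^\xi$, and $N_0$ preserves this affine space because it fixes $\chi$. By averaging we may assume that $N_0$ fixes the tuple. Some $\chi_\xi$ is nonzero, and it is invariant under conjugation by $\Gamma^\xi$. Compose $\chi_\xi$ with the transfer from $\Gamma^\xi$ to its open normal subgroup $\Gamma^\xi\cap U^\xi$. The result is a continuous homomorphism $\Gamma^\xi\to\Q_\ell$ that restricts to a nonzero multiple of $\chi_\xi$ on that subgroup. This contradicts Step 1.
\end{proof}

We now decide when $G$ is as large as possible. Here $f$ is arbitrary.

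\begin{prop}\label{full}
We have $G=\Aut(T_\infty)$ if and only if conditions \textup{(b)}, \textup{(c)} and \textup{(e)} of Theorem~\ref{main} hold. If $f$ is a polynomial, then \textup{(c)} implies \textup{(e)}.
\end{prop}

\begin{proof}
Let $s_n\colon\Aut(T_\infty)\to\F_2$ be the parity of the action on level $n$, and let $\varepsilon_n=s_n+ds_{n-1}$. Then $\varepsilon_1,\dots,\varepsilon_n$ identify the abelianization of $\Aut(T_n)$ with $\F_2^n$. For $\psi=\sum a_i\varepsilon_i$ put $\psi^+=\sum a_i\varepsilon_{i+1}$. If $g$ fixes the first level, then $\psi^+(g)=\sum_\xi\psi(g|_\xi)$. In this proof $\xi$ and $\eta$ always have level $1$.

A continuous character $\psi\colon G\to\F_2$ is determined by the branch divisor $B_\psi$ of the corresponding double cover, taken modulo $2$. If $R_n$ is the ramification divisor of $f^n$, then $B_{s_n}=(f^n)_*R_n$ and $R_n=R+f^*R_{n-1}$. Hence $B_{\varepsilon_n}=D_n$ and $B_{\psi^+}=f_*B_\psi$. On the $\xi$-line, the character $g\mapsto\psi(g|_\xi)$ of $G_\xi$ has branch divisor $B_\psi$, while the restriction to $G_\xi$ of a character $\theta$ of $G$ has branch divisor $f^*B_\theta$.

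Condition (c) is equivalent to the linear independence of the $D_n$. Indeed, if (c) fails, then for large $n$ the divisor $D_n$ is supported on the finite set of preperiodic points of $P$. Conversely, as $D_{n+1}=f_*D_n$, a linear relation forces the span of all the $D_n$ to be finite. This is impossible if $c$ is an odd critical point, because $f^n(c)$ then occurs in $D_n$ for all large $n$.

Suppose that $G=\Aut(T_\infty)$. Then (b) and (c) follow at once. If $B_\psi=f^*f_*B_\psi$ with $\psi\ne0$, then $\psi(g|_\xi)=\psi^+(g)$ for all $g\in G_\xi$. This fails for a suitable $g$ supported on another subtree. So (e) holds.

Now assume (b), (c) and (e). Suppose inductively that $G$ induces all of $W=\Aut(T_n)$, where $n\ge1$. Let $J\le W^d$ be the group induced by $\St(1)$ on $T_{n+1}$. By (b), it suffices to prove that $J=W^d$.

We first show that $J$ surjects onto the abelianization of $W^d$. If not, there is a nonzero relation $\sum_\xi\psi_\xi(g|_\xi)=0$ on $\St(1)$. The space of such relations is stable under $S_d$. In a nonzero relation the $\psi_\xi$ cannot all equal one $\psi$: otherwise $\psi^+$ would equal $0$ or $\varepsilon_1$ on $G$, contrary to independence. So two of them differ. Adding to the relation its image under a transposition, we find $\psi\ne0$ with $\psi(g|_\xi)=\psi(g|_\eta)$ on $\St(1)$ for one pair $\xi\ne\eta$, and hence for all pairs.

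If $d$ is even, summing over $d/2$ disjoint pairs gives a relation of the kind just excluded. If $d$ is odd, we get $\psi(g|_\xi)=\psi^+(g)$ on $\St(1)$. Since $G_\xi/\St(1)=S_{d-1}$, it follows that $\psi(g|_\xi)=\theta(g)$ on $G_\xi$, where $\theta$ is $\psi^+$ or $\psi^++\varepsilon_1$. Then $B_\psi=f^*B_\theta$ and $f_*B_\psi=dB_\theta=B_\theta$, contrary to (e).

The group $W=\Aut(T_{n-1})^d\rtimes S_d$ has no nonabelian simple quotient. Indeed, the $d$ factors are conjugate and commute with one another, so they would die in such a quotient, and $S_d$ has none. Thus every nontrivial quotient of $W$ has nontrivial abelianization. Each projection of $J$ is normal in $W$ and surjects onto its abelianization, so it equals $W$. Goursat's lemma and induction on the number of factors now give $J=W^d$.

Finally, let $f$ be a polynomial of odd degree satisfying (c). Then $f$ is not PCF. For a finite point $q\in P$, let $k_q$ be the number of critical points in $f^{-1}(q)$, with multiplicity, and put
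\[
m_q=k_q+|f^{-1}(q)\cap P|-1\ge0 .
\]
For large $n$, the points of $P$ that map into $P_n$ are those of $P_{n-1}$. Summing over the finite points of $P_n$ therefore gives $\sum m_q=d-1-r<d-1$. Suppose that $B\ne0$ violates (e). The divisor $f_*B$ is nonzero, has even degree, and does not involve $\infty$, since $d-1$ is even. So it involves at least two finite points. Let $q$ be one of them, and let $o\ge1$ be the number of points of odd multiplicity in $f^{-1}(q)$. These points occur in $B$, so they lie in $P$. Also $k_q\ge(d-o)/2$. Hence $m_q\ge(d-o)/2+o-1\ge(d-1)/2$. Two such points contradict $\sum m_q<d-1$.
\end{proof}

\section{Reductions and Obstructions}\label{obstructions}

In this section $f$ is not PCF and $\beta\notin P$. Condition (2) of Theorem~\ref{relative} says that
\begin{equation}\label{goal}
N_n\subseteq H\quad\text{for some }n.
\end{equation}
The groups $N_n$ decrease to the identity. So if a closed group contains one of them, then so does each of its open subgroups. Hence \eqref{goal} holds whenever $H$ has finite index in $\Gar$. Replacing $K$ by a finite extension replaces $H$ by an open subgroup. This does not affect \eqref{goal}, eventual stability, or the finiteness of the index in \eqref{index}.

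\begin{prop}\label{necessary}
If \eqref{goal} holds, then $(f,\beta)$ is eventually stable and $\beta$ is asymmetric.
\end{prop}

\begin{proof}
Eventual stability follows from Proposition~\ref{nilpotent}. Since each $N_k$ is normal in $G$, its orbits on a given level all have the same size, and this size tends to infinity with the level. In particular $\beta$ is not periodic, as otherwise $H$ would fix vertices of arbitrarily large level.

Suppose that $\Phi^k(C)=C$, where $k\ge1$ and $C$ is a curve through $(\beta,\beta)$ other than the diagonal. It is neither horizontal nor vertical, since $\beta$ is not periodic. Enlarge $K$ so that $C$ is defined over $K$, and then choose $n$ with $N_n\subseteq H$. Let $X$ be the normalization of $C$, let $u,v\colon X\to\P^1$ be the coordinates, and let $\varphi\colon X\to X$ be induced by $\Phi^k$. Choose $z_0\in X$ over $(\beta,\beta)$.

We have $u\circ\varphi^m=f^{km}\circ u$, and $f^{km}$ is unramified over $\beta$. So $\varphi^m$ has degree $d^{km}$, and its local degrees over $z_0$ are at most $\deg u$. Hence $|\varphi^{-m}(z_0)|\to\infty$. We can thus choose $m$ with $km\ge n$ and $z\in\varphi^{-m}(z_0)$ with $u(z)\ne v(z)$. Let $\xi$ be the vertex of level $km$ with $b(\xi)=u(z)$. By Lemma~\ref{product}, $H$ contains $N_0^\xi$, and this group fixes all iterated preimages of $v(z)$. If $z'\in\varphi^{-l}(z)$, then every $\alpha$ in the $N_0^\xi$-orbit of $u(z')$ therefore satisfies $(\alpha,v(z'))\in C$. So this orbit has at most $\deg v$ elements, which is false for large $l$.
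\end{proof}

\begin{lem}\label{asym}
If $\beta$ is wandering, or if $f$ is a polynomial and $\beta$ is not periodic, then $\beta$ is asymmetric.
\end{lem}

\begin{proof}
Let $C$ be a periodic curve through $(\beta,\beta)$ other than the diagonal. Its intersection with the diagonal is finite and is preserved by an iterate of $\Phi$. So $\beta$ is not wandering.

Now let $f$ be a polynomial. We show that $\beta$ is periodic, which is clear if $C$ is horizontal or vertical. Since $f$ is not PCF, no iterate of it is conjugate to a power map or to a Chebyshev polynomial or its negative. By \cite[Theorem 6.24]{MS}, any other periodic curve is then given by $y=g(x)$ or $x=g(y)$, where $g$ is a polynomial that commutes with some $f^k$. We have $g(\beta)=\beta$. If $\deg g\ge2$, then $g$ and $f^k$ have a common iterate by Ritt's theorem \cite{Ritt}, so $\beta$ is periodic. If $\deg g=1$, then $\beta$ is the only finite fixed point of $g$, so $f^k(\beta)=\beta$.
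\end{proof}

Suppose that $(f,\beta)$ is eventually stable. The number of Galois orbits on level $n$ is nondecreasing, so it is constant from some level $n_0$ on. Each orbit on a later level is then the full preimage of an orbit on level $n_0$. Hence
\begin{equation}\label{bigorbits}
\text{every Galois orbit in $f^{-n}(\beta)$ has at least $d^{n-n_0}$ elements.}
\end{equation}
In particular $\beta$ is not periodic.

\section{Height Estimates}\label{heights}

In this section and the next, $f$ is not PCF, $\beta\notin P$, the critical points of $f$ are $K$-rational, and Conjecture~\ref{vojta} is assumed. Let $h$ be the absolute logarithmic height and let $h_f$ be the canonical height of $f$. Thus $h_f=h+O(1)$ and $h_f\circ f=dh_f$, and $h_f$ is positive at wandering points.

For a prime $\fp$ of a number field $L$, with residue field $k_\fp$, put $\deg\fp=\log|k_\fp|/[L:\Q]$. For distinct $x,a\in\P^1(L)$ let $(x\cdot a)_\fp=v_\fp(x_0a_1-x_1a_0)$, computed with homogeneous coordinates that are primitive at $\fp$. Then
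\begin{equation}\label{liouville}
\sum_\fp(x\cdot a)_\fp\deg\fp\le h(x)+h(a)+\log2 .
\end{equation}
If $f$ has good reduction at $\fp$ and $L\supseteq K_k(\beta)$, then
\begin{equation}\label{pullback}
(f^k(x)\cdot\beta)_\fp=\sum_{a\in f^{-k}(\beta)}(x\cdot a)_\fp .
\end{equation}

Let $V$ be as in Conjecture~\ref{vojta}, and let $\rho\colon V\to\P^1\times\P^1$ be \emph{any} birational morphism over $L$. We have $K_V\sim\rho^*\cO(-2,-2)+R_\rho$, where $R_\rho$ is the effective relative canonical divisor. Since $\rho^*\cO(1,1)$ is big, the conjecture gives
\begin{equation}\label{three}
h_{R_\rho}(\rho^{-1}(x,y))\le3h(x)+3h(y)+O(1)
\end{equation}
for all $L$-points $(x,y)$ outside a proper closed subset.

The next lemma takes the place of the $abc$ conjecture. The idea of detecting multiplicities by an auxiliary coordinate goes back to Vojta \cite{VojtaABC}; see also Yasufuku \cite{Yas}.

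\begin{lem}\label{square}
Let $a_1,\dots,a_m\in\P^1(L)$ be distinct. For all other $x\in\P^1(L)$,
\[
\sum_{i=1}^m\sum_\fp\left\lfloor\frac{(x\cdot a_i)_\fp}{2}\right\rfloor\deg\fp\le14h(x)+O(1).
\]
\end{lem}

\begin{proof}
After a change of coordinates we may assume that the $a_i$ and $x$ lie in $L$. We claim that for any distinct $b_1,\dots,b_m\in L$,
\begin{equation}\label{tangent}
\sum_i\sum_\fp\min\bigl((x\cdot a_i)_\fp,2(y\cdot b_i)_\fp\bigr)\deg\fp\le3h(x)+3h(y)+O(1)
\end{equation}
for $L$-points $(x,y)$ outside a proper closed subset. Blow up each point $(a_i,b_i)$, and then blow up the point where its exceptional curve meets the strict transform of the line $x=a_i$. Call the result $V_0$. The relative canonical divisor of $V_0$ is the sum of the pullbacks of the subschemes defined by the ideals $(x-a_i,(y-b_i)^2)$. So its height bounds the left side of \eqref{tangent}, up to $O(1)$.

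The strict transforms of the lines $y=b_i$ are disjoint $(-1)$-curves, and they miss the centers of the second blowups. Contracting them, we see that $V_0$ is also the blowup of a Hirzebruch surface $\mathbf F_e$, ruled over the $y$-line, at $2m$ distinct rational points. Let $V$ be the blowup of $V_0$ at $e$ more rational points, chosen in distinct other fibers and off the negative section. The elementary transformations at these $e$ points turn $\mathbf F_e$ into $\P^1\times\P^1$. So $V$ is isomorphic to a blowup of $\P^1\times\P^1$ at distinct rational points. Applying \eqref{three} to $V\to V_0\to\P^1\times\P^1$ proves the claim.

Given $x$, put $\fs_i=\prod_\fp\fp^{\lfloor(x\cdot a_i)_\fp/2\rfloor}$ and $\sigma_i=\sum_\fp v_\fp(\fs_i)\deg\fp$. We must bound $\sigma=\sum\sigma_i$. By \eqref{liouville}, $\sigma_i\le h(x)/2+O(1)$. So there is a partition $\{1,\dots,m\}=I\sqcup J$ for which both partial sums of the $\sigma_i$ are at most $\sigma/2+h(x)/4+O(1)$. Choose $s\in L^*$ generating $\mathfrak c\prod_{i\in I}\fs_i\prod_{i\in J}\fs_i^{-1}$, where $\mathfrak c$ belongs to a fixed set of ideal class representatives. By the unit theorem, we may assume that the archimedean absolute values of $s$ have bounded ratios. Then
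\[
h(s)\le\sigma/2+h(x)/4+O(1).
\]

Fix a positive integer $\lambda$ that is not a difference of two of the $a_i$. Put $b_i=a_i$ for $i\in I$ and $b_i=a_i+\lambda$ for $i\in J$. For a positive integer $\nu$ let
\[
y_\nu=x+\frac{\lambda\nu s}{1+\nu s}=x+\lambda-\frac{\lambda}{1+\nu s}.
\]
There are finitely many partitions, and the $y_\nu$ are distinct. So for all but finitely many $x$, there is a bounded $\nu$ for which $y_\nu$ is finite and $(x,y_\nu)$ avoids the exceptional set of \eqref{tangent}. The ideals $\fs_i$ are pairwise coprime up to a bounded factor. The two expressions for $y_\nu$ thus show that $(y_\nu\cdot b_i)_\fp\ge v_\fp(\fs_i)$, up to an error that is bounded and vanishes outside a fixed finite set of primes. Also $h(y_\nu)\le h(x)+h(s)+O(1)$. Now \eqref{tangent} gives
\[
2\sigma\le\tfrac32\sigma+\tfrac{27}{4}h(x)+O(1),
\]
and the lemma follows.
\end{proof}

Fix a finite set $\Sigma$ of places of $K$ that contains the archimedean places and the primes of residue characteristic at most $d$. We also require that a fixed homogeneous lift of $f$ have integral coefficients and unit resultant outside $\Sigma$. From now on, sums over primes omit those above $\Sigma$.

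Let $p\in P$ be wandering. The point $\beta$ is not exceptional, because exceptional points lie in $P$. By a theorem of Silverman \cite[Theorem E]{Sil93}, at each fixed place the logarithm of the distance from $f^n(p)$ to $\beta$ is then $o(d^n)$. Thus
\begin{equation}\label{mass}
\sum_\fp(f^n(p)\cdot\beta)_\fp\deg\fp=d^nh_f(p)+o(d^n),
\end{equation}
and any fixed finite set of primes contributes $o(d^n)$ to this sum.

\begin{lem}\label{multiple}
The primes with $(f^n(p)\cdot\beta)_\fp\ge2$ contribute $o(d^n)$ to \eqref{mass}.
\end{lem}

\begin{proof}
Fix $k$ and work over $L=K_k(\beta)$. Discard the finitely many primes at which two points of $f^{-k}(\beta)$ meet. At any other prime, at most one term of \eqref{pullback} is nonzero. We have $e\le3\lfloor e/2\rfloor$ for $e\ge2$. So Lemma~\ref{square}, applied to the points of $f^{-k}(\beta)$ and to $x=f^{n-k}(p)$, bounds the contribution by $42d^{n-k}h_f(p)+o(d^n)$. This suffices, as $k$ is arbitrary.
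\end{proof}

We next need a case of the dynamical Mordell--Lang conjecture. For polynomials it is due to Xie \cite{Xie}, and split maps in general are treated in the recent preprint \cite{Zhang}. We include a short proof of the case we use. As in \cite{CJS}, it applies Faltings's theorem to a tower of pullbacks.

\begin{lem}\label{dml}
Let $a,a'\in\P^1(K)$ be wandering. If an irreducible curve $C$ contains $\Phi^n(a,a')$ for infinitely many $n$, then $C$ is periodic.
\end{lem}

\begin{proof}
The curve $C_0=C$ is neither horizontal nor vertical. Inductively, choose a component $C_{k+1}$ of $\Phi^{-1}(C_k)$ that contains infinitely many points of the orbit. By Faltings's theorem, each $C_k$ has geometric genus at most $1$. The function fields $\Kbar(u_k,v_k)$ of the $C_k$ form a tower, with $f(u_{k+1})=u_k$ and $f(v_{k+1})=v_k$. Put $F=\Kbar(u_0,v_0)$.

Let $c$ be a wandering critical point, and let $n\ge1$ be so large that $F/\Kbar(v_0)$ is unramified over $f^n(c)$. Choose a point $z'$ of $F(v_n)$ at which $v_n=c$, and let $z$ be the point of $F$ below it. Then $z'$ is ramified over $z$.

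We claim that $u_0(z)\in P$. If not, then $z$ is unramified in $F(u_k)$ for every $k$. So $F(u_k,v_n)$ has $[F(u_k,v_n):F(v_n)]$ points over $z'$, and all of them are ramified over $F(u_k)$. Their number tends to infinity with $k$, while $[F(u_k,v_n):F(u_k)]\le d^n$. By Riemann--Hurwitz, the genus of $F(u_k,v_n)$ tends to infinity. But for $k\ge n$ this is a subfield of the function field of $C_k$, a contradiction.

So for each large $n$ there is $w_n\in P$ with $(w_n,f^n(c))\in C$. On $C$, the height of each coordinate is bounded by a linear function of the height of the other. Hence for large $n$ we have $w_n=f^{n+i}(c')$, where $c'$ is a wandering critical point and $i$ is a bounded integer. There are finitely many such pairs $(c',i)$, say $Q$. Among any $Q+1$ consecutive large values of $n$, two have the same pair. Thus for some $1\le k\le Q$, the map $\Phi^k$ sends infinitely many points of $C$ into $C$. So $\Phi^k(C)=C$.
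\end{proof}

The use of \eqref{three} in the next lemma is due to Silverman \cite{Sil05} and Huang \cite{Huang}.

\begin{lem}\label{gcd}
Suppose that $\beta$ is asymmetric. Let $a,a'\in P$ be wandering, with $f^n(a)\ne f^n(a')$ for all $n$. Then
\[
\sum_\fp\min\bigl((f^n(a)\cdot\beta)_\fp,(f^n(a')\cdot\beta)_\fp\bigr)\deg\fp=o(d^n).
\]
\end{lem}

\begin{proof}
Suppose that the sum exceeds $\delta d^n$ for infinitely many $n$, where $\delta>0$. Choose $k$ with $3d^{-k}(h_f(a)+h_f(a'))<\delta$, and apply \eqref{three} to the blowup at $f^{-k}(\beta)\times f^{-k}(\beta)$. By \eqref{pullback}, the sum is at most $3d^{n-k}(h_f(a)+h_f(a'))+O(1)$ unless $\Phi^{n-k}(a,a')$ lies in a fixed proper closed subset. So there is an irreducible curve $C$ that contains $\Phi^n(a,a')$ for infinitely many of our $n$. It passes through $(\beta,\beta)$, since otherwise the sum would be bounded for these $n$. It is periodic by Lemma~\ref{dml}. Hence it is the diagonal, contrary to the hypothesis on $a$ and $a'$.
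\end{proof}

The following notion plays the role of Condition R in \cite{BT}.

\begin{defn}
A prime $\fp\notin\Sigma$ of $K$ is \emph{$(j,n)$-simple} if $(f^n(p_j)\cdot\beta)_\fp=1$ and $(s\cdot\beta)_\fp=0$ for every other point $s\in P_{n+1}$.
\end{defn}

\begin{prop}\label{simple}
If $\beta$ is asymmetric, then for each $j$,
\[
\sum_{\fp\ (j,n)\text{-simple}}\deg\fp=d^nh_f(p_j)+o(d^n).
\]
\end{prop}

\begin{proof}
By \eqref{mass} and Lemma~\ref{multiple}, the formula holds for the sum over all primes with $(f^n(p_j)\cdot\beta)_\fp=1$. We must remove those at which $\beta$ meets another point $s\in P_{n+1}$. Fix $k$. By \eqref{liouville}, the points $s\in P_{n-k}$ remove $O(d^{n-k}+n)$, with an implied constant independent of $k$. Each remaining $s$ is $f^m(p_i)$ with $n-k\le m\le n$ and $(i,m)\ne(j,n)$. It removes $o(d^n)$, by Lemma~\ref{gcd} with $a=f^{n-m}(p_j)$ and $a'=p_i$. As $k$ is arbitrary, we are done.
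\end{proof}

\section{Ramification and Galois Theory}\label{ramification}

Fix $k\ge0$. Let $Y$ be the smooth projective curve with function field $\Kbar(f^{-k}(t))$, and let $\pi\colon Y\to\P^1$ be given by $t$. Assume that $Y$, $\pi$ and all points of $Y$ over the $p_j$ are defined over $K$. Enlarge $\Sigma$ so that, outside $\Sigma$, the curve $Y$ has a smooth projective model $\cY$, the map $\pi$ extends to a finite morphism $\cY\to\P^1$, and the points over the $p_j$ have distinct reductions.

For distinct $y,q\in Y(\Kbar)$ put
\[
\langle y,q\rangle=\sum_\fq(y\cdot q)_\fq\deg\fq .
\]
Here $\fq$ runs over the primes of a field of definition that are not above $\Sigma$, and $(y\cdot q)_\fq$ is the intersection multiplicity on $\cY$. This notation and the next lemma also apply to $\P^1$, which is the case $k=0$.

\begin{lem}\label{small}
Let $q\in Y(K)$, and let $y_1,y_2,\ldots\in Y(\Kbar)\setminus\{q\}$ be distinct points with $h_f(\pi(y_i))\to0$. Then
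\[
\limsup_{i\to\infty}\,\langle y_i,q\rangle\le\frac{h_f(\pi(q))}{\deg\pi}.
\]
\end{lem}

\begin{proof}
Let $\overline{\mathcal L}$ be the pullback under $\pi$ of $\cO(1)$ with the canonical adelic metric of $f$. It is ample and semipositive, it has self-intersection $0$, and its height function is $h_f\circ\pi$. So $(y_i)$ is a generic small sequence for $\overline{\mathcal L}$. Let $\mu_v$ be the probability measure attached to $\overline{\mathcal L}$ at the place $v$. Let $\overline{\mathcal M}$ be $\cO(q)$ with a metric that is smooth at the archimedean places and is given at the finite places by a model extending $\cY$. Let $g_v$ be the resulting Green function of $q$, weighted so that $h_{\overline{\mathcal M}}(y)$ is the sum over $v$ of the averages of $g_v$ on the Galois orbit of $y$.

We use three known facts. The Galois orbits of the $y_i$ equidistribute to $\mu_v$ at every place \cite[Th\'eor\`eme 1.1]{CLT}. The heights $h_{\overline{\mathcal M}}(y_i)$ converge to the normalized intersection number $\overline{\mathcal L}\cdot\overline{\mathcal M}/\deg\pi$ \cite[Lemma 8.2]{CL}. Finally, each $g_v$ is $\mu_v$-integrable, and
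\[
\frac{\overline{\mathcal L}\cdot\overline{\mathcal M}}{\deg\pi}=\frac{h_f(\pi(q))}{\deg\pi}+\sum_v\int g_v\,d\mu_v
\]
by \cite[Th\'eor\`eme 1.4]{CLT}.

For $v\notin\Sigma$, the measure $\mu_v$ is concentrated at the point attached to the special fiber of $\cY$, and $g_v$ vanishes there. For $v\in\Sigma$, the function $g_v$ is lower semicontinuous and bounded below. So the lower limit of its averages is at least $\int g_v\,d\mu_v$. Subtracting the averages for $v\in\Sigma$ from $h_{\overline{\mathcal M}}(y_i)$ leaves $\langle y_i,q\rangle$, and the lemma follows.
\end{proof}

\begin{prop}\label{shared}
Suppose that $(f,\beta)$ is eventually stable and $\beta$ is asymmetric. Then the following holds for all large $n$. For every $j$, every $q\in\pi^{-1}(p_j)$, and every $y\in Y(\Kbar)$ with $f^n(\pi(y))=\beta$, there is a prime $\fP$ of $\Kbar$ over a $(j,n)$-simple prime such that $y\equiv q\pmod\fP$.
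\end{prop}

\begin{proof}
Write $p=p_j$ and $h_0=h_f(p)>0$. Let $\langle\cdot,\cdot\rangle^*$ be the part of $\langle\cdot,\cdot\rangle$ that comes from primes over $(j,n)$-simple primes. The sets $f^{-n}(\beta)$ are disjoint, because $\beta$ is not periodic, and their elements have canonical height $d^{-n}h_f(\beta)$. Lemma~\ref{small} therefore gives
\begin{equation}\label{upper}
\langle\alpha,p\rangle^*\le h_0+o(1),\qquad\langle y,q\rangle^*\le\frac{h_0}{\deg\pi}+o(1)
\end{equation}
as $n\to\infty$, uniformly for $\alpha\in f^{-n}(\beta)$ and for $y,q$ as in the statement. By \eqref{pullback} and Proposition~\ref{simple},
\[
\sum_{\alpha\in f^{-n}(\beta)}\langle\alpha,p\rangle^*=d^nh_0+o(d^n).
\]
The summand is constant on Galois orbits, and by \eqref{bigorbits} each orbit accounts for a proportion at least $d^{-n_0}$ of the terms. Together with \eqref{upper}, this forces $\langle\alpha,p\rangle^*=h_0+o(1)$ uniformly in $\alpha$.

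Let $e_q$ be the ramification index of $\pi$ at $q$. Then
\[
\langle\pi(y),p\rangle^*=\sum_{q\in\pi^{-1}(p)}e_q\langle y,q\rangle^*,\qquad\sum_{q\in\pi^{-1}(p)}e_q=\deg\pi .
\]
Using \eqref{upper} again, we get $\langle y,q\rangle^*=h_0/\deg\pi+o(1)$ for every $q$, uniformly in $y$. This is positive for large $n$.
\end{proof}

The next lemma is a form of the specialization theorem for inertia groups (compare \cite{Beckmann}). We give a proof, because we need to know which conjugate occurs. For a point $w$ of $\Obar$ and a vertex $\xi$, let $w_\xi\in Y(\Kbar)$ be the restriction of $w\circ\iota_\xi$ to $\Kbar(Y)$. Thus $\pi(w_\xi)=w(\xi)$. Note that the groups $N_n$ are normal in $\Gar$, since $P\subseteq\P^1(K)$.

\begin{lem}\label{inertia}
Let $\fP$ be a prime of $\Kbar$ over a $(j,n)$-simple prime $\fp$. There is a point $w$ of $\Obar$ with $w(t)=f^n(p_j)$ such that
\begin{enumerate}
\item[(i)] $w_\xi\equiv b_\xi\pmod\fP$ for every vertex $\xi$ of level $n$, and
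\item[(ii)] $I_w\subseteq HN_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\fo\subset K$ and $\bar\fo\subset\Kbar$ be the valuation rings of $\fp$ and $\fP$. Applying an element of $\mathrm{PGL}_2(\fo)$ to $t$, we obtain a coordinate $\tau$ that vanishes at $f^n(p_j)$. Its value $\varpi$ at $\beta$ is a uniformizer of $\fo$.

Let $\bar\cB$ be the integral closure of $\bar\fo[\tau]$ in $\Obar$. The point $b$ maps $\bar\cB$ to $\bar\fo$, and the maximal ideal $\bar\fm=b^{-1}(\fP)$ contains $\tau$. By going down, $\bar\fm$ contains a prime lying over $(\tau)$. The quotient by this prime is a domain integral over $\bar\fo$, so it equals $\bar\fo$. We obtain a point $w$ with $w(\tau)=0$ and $w\equiv b\pmod\fP$ on $\bar\cB$. The morphism $f^n\circ\pi\colon\cY\to\P^1$ is finite. So $\iota_\xi$ maps the coordinate ring of the preimage of $\Spec\bar\fo[\tau]$ into $\bar\cB$. This proves (i).

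For (ii), let $F/K(t)$ be a finite Galois subextension of $\Omega$ fixed by $N_{n+1}$. By compactness it suffices to show that, in $\Gal(F/K(t))$, the image of $I_w$ lies in the image of $H$. Let $\cB$ be the integral closure of $\fo[\tau]$ in $F$, let $\fm=\bar\fm\cap\cB$, and let $A$ be the localization of $\fo[\tau]$ at $(\varpi,\tau)$.

The prime $(\varpi)$ of $A$ is unramified in $F$, because the iterates of $f$ have good separable reduction. The branch points of $F$ lie in $P_{n+1}$, and only $f^n(p_j)$ among these points is congruent to $\beta$. So $(\tau)$ is the only height one prime of $A$ that can ramify. Moreover, the residue characteristic of $\fp$ exceeds $d$, so it does not divide $[F:K(t)]$. By purity of the branch locus and Abhyankar's lemma \cite[X.3.1 and XIII, \S5]{SGA}, the strict henselization of $\cB_\fm$ is $A^{\mathrm{sh}}[\tau^{1/e}]$ for some $e$. Its quotient by $\tau-\varpi$ is
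\[
\fo^{\mathrm{sh}}[X]/(X^e-\varpi),
\]
which is a domain by Eisenstein's criterion. Hence the kernel of $b$ is the only prime of $\cB$ that lies over $(\tau-\varpi)$ and is contained in $\fm$.

An element of $I_w$ acts trivially on $\cB$ modulo the kernel of $w$, and this kernel is contained in $\fm$. So the element preserves $\fm$, and therefore it preserves the kernel of $b$. The stabilizer of that kernel is the image of $H$.
\end{proof}

\begin{prop}\label{all}
Suppose that $(f,\beta)$ is eventually stable and $\beta$ is asymmetric, and let $n$ be large. For every vertex $\xi$ of level $n$, every $j$, and every $q\in\pi^{-1}(p_j)$, there is a point $w$ of $\Obar$ with $w_\xi=q$ and $I_w\subseteq HN_{n+1}$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{shared} to $y=b_\xi$ and $q$. Then apply Lemma~\ref{inertia} to the resulting prime $\fP$. We get a point $w$ with $I_w\subseteq HN_{n+1}$ and $w_\xi\equiv q\pmod\fP$. So $w(\xi)$ and $p_j$ are congruent, and both are preimages of $f^n(p_j)$ under $f^n$.

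The point $f^n(p_j)$ is congruent to $\beta$, so it is congruent to no point of $P_n$, and in particular to no critical value of $f^n$. Since $f^n$ has good separable reduction, the preimages of $f^n(p_j)$ are distinct modulo $\fP$. Hence $w(\xi)=p_j$. The points of $Y$ over $p_j$ are also distinct modulo $\fP$, so $w_\xi=q$.
\end{proof}

\section{Proof of the Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{relative}]
Proposition~\ref{necessary} shows that (2) implies (1). Assume (1).

The group $N_0/N_1$ is closed in $G/N_1$. By Proposition~\ref{nilpotent}, it has an open normal subgroup that is finitely generated and nilpotent. Only finitely many primes divide the order of this subgroup, so its Frattini subgroup is open. The Frattini subgroup of a normal subgroup lies in that of the whole group. Hence the Frattini subgroup of $N_0/N_1$ is open, and it contains the image of $N_0\cap\St(k)$ for some $k$. For this $k$:
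\begin{equation}\label{frattini}
\begin{gathered}
\text{if $N_1\subseteq J\subseteq N_0$ is closed and induces the same}\\
\text{group on $T_k$ as $N_0$, then $J=N_0$.}
\end{gathered}
\end{equation}
Use this $k$ to define $Y$. By Section~\ref{obstructions}, we may enlarge $K$ so that the assumptions of Sections~\ref{heights} and~\ref{ramification} hold.

Let $n$ be large and let $\xi$ have level $n$. Intersect $HN_{n+1}$ with the factor $N_0^\xi$ of $N_n$, and use $\iota_\xi$ to regard the result as a closed subgroup $J$ of $N_0$. It contains $N_1$, by Lemma~\ref{product}. By Proposition~\ref{all} and Lemma~\ref{product}, it also contains an inertia group above each point of $Y$ that lies over one of $p_1,\dots,p_r$. These inertia groups and $N_1$ generate the image of $N_0$ in the Galois group of $Y\to\P^1$, which is the group induced by $N_0$ on $T_k$. So $J=N_0$ by \eqref{frattini}.

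As this holds for every $\xi$ of level $n$, we have $N_n\subseteq HN_{n+1}$ for all large $n$. By induction, $N_n\subseteq HN_m$ for all $m\ge n$. Since $H$ is closed and $N_m$ acts trivially on $T_m$, it follows that $N_n\subseteq H$. This is (2).

We saw in Section~\ref{obstructions} that (3) implies (2). If every periodic critical point is exceptional, then (2) implies (3) by Proposition~\ref{finite} and \eqref{index}. Finally, eventual stability implies that $\beta$ is not periodic. So the statement about polynomials follows from Lemma~\ref{asym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). Then $f$ is not PCF by (c), and $G=\Aut(T_\infty)$ by Proposition~\ref{full}. By Theorem~\ref{relative}, $H$ contains some $N_n$. This subgroup has finite index by Proposition~\ref{finite}.

Assume (2). A postcritical base point always gives infinite index \cite[Proposition 3.3]{BT}, so $\beta\notin P$. We show that $G=\Aut(T_\infty)$. Fix $m$, and enlarge $K$ so that $\Gar$ and $G$ induce the same group on $T_m$. The group $\Gar$ contains $H$, so it is open in $\Aut(T_\infty)$. It therefore contains all automorphisms that fix some level $n$. For $\xi$ of level $n$, this shows that the Galois group of $K(f^{-m}(\xi))/K(\xi)$ is $\Aut(T_m)$. Since $\xi$ is transcendental, the same holds with $t$ in place of $\xi$. Thus $G$ induces $\Aut(T_m)$ for every $m$.

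Proposition~\ref{full} now gives (b), (c) and (e), and in particular $f$ is not PCF. Since $H$ is open, \eqref{goal} holds. Proposition~\ref{necessary} gives (a) and (d).

If $f$ is a polynomial, then (a) and (c) imply (d) by Lemma~\ref{asym}, and (c) implies (e) by Proposition~\ref{full}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cubic}]
If no finite critical point is periodic, we apply Theorem~\ref{relative}. Otherwise $f$ is a cubic with one periodic and one wandering finite critical point. Then (b) and (c) hold, so $\Gar=G=\Aut(T_\infty)$, and Theorem~\ref{main} applies.
\end{proof}

\begin{rem}\label{open}
One would like to replace eventual stability by the condition that $\beta$ is not periodic. Jones and Levy \cite{JL} conjectured that non-periodic points are eventually stable. Tucker and Zhu \cite{TZ} recently disproved this using power maps, which are PCF and so do not arise here. We do not prove the conjecture for non-PCF maps. Our estimates have error $o(d^n)$, so they say nothing about a Galois orbit of size $o(d^n)$ in $f^{-n}(\beta)$. Proposition~\ref{shared} uses eventual stability precisely to exclude such orbits.
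\end{rem}

\section{Periodic Critical Points}\label{periodic}

When $f$ has a non-exceptional periodic critical point, condition (1) of Theorem~\ref{relative} leaves only one obstruction to finite index, and it is abelian.

\begin{cor}\label{abelian}
In the setting of Theorem~\ref{relative}, suppose that \textup{(1)} holds. Then $H$ has infinite index in $\Gar$ if and only if there are an open subgroup $U$ of $G$, a prime $\ell$, and a nonzero continuous homomorphism $U\to\Z_\ell$ that vanishes on $H\cap U$.
\end{cor}

\begin{proof}
Such a homomorphism forces infinite index by \eqref{index}. Conversely, suppose that the index is infinite. Choose $n$ with $N_n\subseteq H$, and an open subgroup $U\supseteq N_n$ with $U/N_n$ nilpotent. A closed subgroup of a finitely generated nilpotent profinite group is open if its image in the abelianization is open. So the quotient of the abelianization of $U/N_n$ by the image of $H\cap U$ is infinite. It is finitely generated and involves finitely many primes, so it maps onto some $\Z_\ell$.
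\end{proof}

The following unconditional example shows that this obstruction does occur.

\begin{prop}
Let $K=\Q$, $f(x)=x^4+2x^2$, and $\beta=1$. Then $f$ is not PCF, $\beta$ is asymmetric and not postcritical, and $f^n(x)-1$ is irreducible for every $n\ge1$. Nevertheless $G_\infty(1)$ has infinite index in $\Gar$.
\end{prop}

\begin{proof}
The finite critical points are $0$ and $\pm i$, so $P=\{\infty,0,-1,3,99,\dots\}$ is infinite and does not contain $1$. The point $1$ is wandering, and hence asymmetric. We have $f\equiv x^4\pmod2$, and $f(m)\equiv3\pmod4$ for every odd integer $m$. So $f^n(x+1)-1$ is an Eisenstein polynomial at $2$.

The preimages of a vertex $\xi$ are $\pm\eta$ and $\pm\eta'$, where $(\eta\eta')^2=-\xi$. Start from $t$ and repeatedly keep only $\eta$ and $\eta'$. This selects $2^n$ vertices of level $n$; let $\Pi_n$ be their product. Then $\Pi_1^2=-t$ and $\Pi_{n+1}^2=\Pi_n$ for $n\ge1$, so $\Pi_n^{2^n}=-t$. Hence $\Omega$ contains the splitting field of $X^{2^n}+t$ over $\Q(t)$, which has degree $2^{2n-1}$. Its residue field at $t=1$ is the cyclotomic field of $2^{n+1}$th roots of unity, which has degree $2^n$. Therefore $[\Gar:H]\ge2^{n-1}$ for every $n$.
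\end{proof}

\end{document}
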